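# All finite-energy traveling waves of the quasilinear Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all finite-energy weak traveling waves of the one-dimensional quasilinear Gross–Pitaevskii equation, with no assumption on their singular set. For every choice of parameters we determine which closed sets are singular sets, and how many waves have a given one. This completes the classification of de Laire and Le Quiniou and answers the three questions they left open about it. We also prove that every antidark soliton is orbitally unstable.

## 1. Known results and new results

Consider
$$i\Psi_t=\Psi_{xx}+\Psi(1-|\Psi|^2)+\kappa\Psi\,\partial_{xx}(1-|\Psi|^2).\tag{QGP}$$
Let $\mathcal X=\{u\in H^1_{\rm loc}(\mathbb R;\mathbb C):u',\,1-|u|^2\in L^2\}$. We write $\rho=|u|^2$ and $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. Every $u\in\mathcal X$ is bounded and continuous, with $\rho-1\in H^1$.

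A *wave* of speed $c\ge0$ is a function $u\in\mathcal X$ such that $u(x-ct)$ solves (QGP) weakly:
$$\int\langle icu'+(1-\rho)u,\phi\rangle-\langle u',\phi'\rangle+\kappa\rho'\langle u,\phi\rangle'=0\qquad\forall\phi\in C_c^\infty(\mathbb R;\mathbb C).\tag{1}$$
Its *singular set* is $\Gamma(u)=\{x:2\kappa\rho(x)=1\}$. A *gap* of a closed set is a bounded component of its complement.

### Previous work

The best previous classification is that of de Laire and Le Quiniou [1]. Waves with $\Gamma(u)=\emptyset$, which include all waves when $\kappa\le0$, are smooth. By [1, Theorem 1.1], a nonconstant smooth wave exists if and only if $(1-2\kappa)(2-c^2)>0$. It is unique up to translation and phase, and all its derivatives decay exponentially. For $\kappa>1/2$ it satisfies $|u|>1$ and is called an *antidark soliton*.

The same paper finds the parameter range for singular waves and describes their smooth pieces. It classifies the waves made of finitely many pieces. The end of its Section 4.2 leaves three questions open.

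1. What are the waves with a general singular set, such as a Cantor set?
2. For $\kappa=1/2$, can the singular set be any closed set?
3. Are the amplitude and the length of a smooth piece in one-to-one correspondence?

Later work of Le Quiniou treats the stability of gray solitons [2] and black solitons [3]. For antidark solitons, stability is listed as open in [1], and [2] notes that its method does not apply.

We use the first integral and the smooth pieces of [1], rederiving what we need. The idea of gluing infinitely many pieces goes back to Lenells' work on the Camassa–Holm equation [4].

### Notation

From now on $\kappa>0$. Put
$$r=\frac1{2\kappa},\qquad b=\frac{c^2}2,\qquad \omega=\pi\sqrt\kappa,$$
$$W(y)=\frac{(y-1)^2(y-b)}y,\qquad \lambda_*=W(r),\qquad R_\lambda(y)=\frac{\lambda y-(y-1)^2(y-b)}{\kappa(y-r)}.$$
The parameter range
$$(r-1)(1-b)\ge0\tag{H}$$
splits into five regimes, to each of which we attach an exponent $\gamma$.

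| Regime | I | II | III | IV | V |
|---|---|---|---|---|---|
| $\kappa$ | $<1/2$ | $>1/2$ | $=1/2$ | $=1/2$ | $=1/2$ |
| $c$ | $\le\sqrt2$ | $\ge\sqrt2$ | $<\sqrt2$ | $>\sqrt2$ | $=\sqrt2$ |
| $\gamma$ | $1$ | $1$ | $3/2$ | $3/2$ | $2$ |

A level $\lambda\in\mathbb R$ is *admissible* if $R_\lambda$ has a simple zero $m\ge0$, $m\ne r$, and is positive strictly between $r$ and $m$. Lemma 1 lists these levels and shows that $m$ is unique.

The *arch* of level $\lambda$ is the solution of $\rho''=\frac12R_\lambda'(\rho)$ with $\rho(0)=m$ and $\rho'(0)=0$, continued in both directions until it reaches $r$. Its amplitude and length are
$$a(\lambda)=m-r,\qquad L(\lambda)=2\Big|\int_r^mR_\lambda(y)^{-1/2}dy\Big|.$$
In regimes I and II, a *tail* is the monotone solution of $\rho'^2=R_0(\rho)$ on a half-line that equals $r$ at the endpoint and tends to $1$ at infinity.

### New results

**Theorem A (classification).** If (H) fails, every wave has $\Gamma(u)=\emptyset$. If (H) holds, the waves with $\Gamma(u)\ne\emptyset$, modulo a constant phase, are in bijection with the following data. One chooses a nonempty closed set $\Gamma$, with gap lengths $\ell_j$, and an admissible level $\lambda_j$ for each gap, such that:

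- (a) $\Gamma$ is compact and Lebesgue-null if $\kappa\ne1/2$, and is unbounded above and below if $\kappa=1/2$;
- (b) $L(\lambda_j)=\ell_j$ for every $j$;
- (c) $\sum_j|a(\lambda_j)|^\gamma<\infty$.

The intensity $\rho$ equals $r$ on $\Gamma$, the arch of level $\lambda_j$ on the $j$-th gap, and a tail on each unbounded component of $\mathbb R\setminus\Gamma$. If $c>0$, then
$$u=\sqrt\rho\,\exp\Big(i\int_0^x\frac{c(1-\rho)}{2\rho}\Big).$$
If $c=0$, then $u=\pm\sqrt\rho$, with a sign change at each of the finitely many zeros of $\rho$.

The first sentence of Theorem A is already in [1]. The next theorem solves condition (b). Arrows denote strict monotonicity, and the values at open ends are limits.

**Theorem B (the length function).** On each interval below, $L$ is continuous and varies as shown.

| Regime | First interval | Middle interval | Last interval |
|---|---|---|---|
| I | $(-\infty,0)$: $0\nearrow\infty$ | $(0,\lambda_*)$: $\infty\searrow0$ | $(\lambda_*,\infty)$: $0\nearrow\omega$ |
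| II | $(-\infty,\lambda_*)$: $0\nearrow\ell_-\searrow0$ | $(\lambda_*,0)$: $0\nearrow\infty$ | $(0,\infty)$: $\infty\searrow\ell_+\nearrow\omega$ |
| III | $(-\infty,0]$: $0\nearrow2\omega$ | | $(0,\infty)$: $0\nearrow\omega$ |
| IV | $(-\infty,0)$: $0\nearrow\ell_-\searrow0$ | | $[0,\infty)$: $2\omega\searrow\ell_+\nearrow\omega$ |
| V | $(-\infty,0)$: $0\nearrow\frac23\omega$ | | $(0,\infty)$: $\frac23\omega\nearrow\omega$ |

The extremal values $\ell_\pm=\ell_\pm(c,\kappa)$ satisfy $0<\ell_-<\frac23\omega<\ell_+<\omega$.

Thus amplitude and length are in one-to-one correspondence exactly when $(c,\kappa)=(\sqrt2,1/2)$. This answers question 3. The table also gives the number $\nu(\ell)$ of arches of length $\ell$. In regime I, for example, $\nu(\ell)=3$ for $\ell<\omega$ and $\nu(\ell)=2$ otherwise.

**Theorem C (singular sets and multiplicity).** A nonempty closed set $\Gamma$ with gap lengths $\ell_j$ is the singular set of a wave if and only if the following holds.

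- **I, II:** $\Gamma$ is compact and Lebesgue-null.
- **III:** $\Gamma$ is unbounded above and below, all $\ell_j\le\sqrt2\pi$, and $\sum\ell_j^3<\infty$.
- **IV:** the conditions of III hold, and no $\ell_j$ lies in $(\ell_-,\ell_+)$.
- **V:** $\Gamma$ is unbounded above and below, all $\ell_j\in(0,\pi/\sqrt2)\setminus\{\sqrt2\pi/3\}$, and $\sum(\ell_j-\sqrt2\pi/3)^2<\infty$.

For such a set, count the waves with $\Gamma(u)=\Gamma$ modulo phase. If there are finitely many gaps, there are $\prod_j\nu(\ell_j)$ waves. If there are infinitely many gaps, there is a continuum of waves in I and II, a countable infinity in III and IV, and exactly one in V.

Theorems A and C answer questions 1 and 2. In particular, singular sets of every Hausdorff dimension in $[0,1]$ occur in I and II.

**Theorem D (instability of antidark solitons).** Let $\kappa>1/2$, $c>\sqrt2$, and let $u$ be the antidark soliton. There are $\varepsilon_0,T_0>0$ such that, for every $T\in(0,T_0]$, there are solutions $\Psi_n\in\bigcap_kC([0,T];u+H^k)$ of (QGP) with
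$$\|\Psi_n(0)-u\|_{H^1}\to0,\qquad \inf_{y,\theta\in\mathbb R}\|\partial_x\Psi_n(T)-e^{i\theta}u'(\cdot-y)\|_{L^2}\ge\varepsilon_0 .$$

We do not address the stability of singular waves.

## 2. Arches and tails

Assume (H), and let $S$ be the closed segment with endpoints $1$ and $b$. We have
$$W'(y)=2y-2-b+\frac b{y^2}=\frac{(y-1)(2y^2-by-b)}{y^2}.$$
For $b>0$, the roots of $2y^2-by-b$ are a negative number $-n$ and a number $p\in S$. Hence $W'>0$ on $(0,\infty)\setminus S$, and this also holds for $b=0$. In particular $W'(r)>0$ if $r\ne1$.

The function $W$ maps $(\max S,\infty)$ onto $(0,\infty)$. If $b>0$, it maps $(0,\min S)$ onto $(-\infty,0)$. On $S$ we have $(1-b)W\ge0$.

**Lemma 1.** The set of admissible levels is $\mathbb R\setminus\{0,\lambda_*\}$ in I, II and V, and is $\mathbb R$ in III and IV. For admissible $\lambda\ne0$, the number $m$ is the unique solution of $W(m)=\lambda$ in $(0,\infty)\setminus S$, except that $m=0$ when $b=0$ and $\lambda<0$. In III and IV, the level $0$ has $m=b$ and $L=2\omega$.

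Each arch has finite length and finite $\int\rho'^2$. In I and II, tails exist and satisfy $\rho-1\in H^1$.

*Proof.* Let $\lambda\ne\lambda_*$. Then $R_\lambda(y)=y(\lambda-W(y))/(\kappa(y-r))$ has a simple pole at $r$. Near $r$, it is positive exactly when $y-r$ has the sign of $\lambda-\lambda_*$. So $m$ must be the first zero on that side. By the description of $W$, this zero is the stated simple zero if $\lambda\ne0$, and is the multiple zero $1$ if $\lambda=0$.

Now let $\lambda=\lambda_*$. If $r\ne1$, then $R_\lambda(y)\to-rW'(r)/\kappa<0$ as $y\to r$, so $\lambda$ is not admissible. If $r=1$, then $R_0=2(y-1)(b-y)$. This level is admissible exactly when $b\ne1$, and its arch is $1+(b-1)\cos^2(x/\sqrt2)$.

In every admissible case, $R_\lambda^{\pm1/2}$ is integrable between $r$ and $m$. This gives the finiteness statements for arches.

In I and II, $R_0$ is positive between $r$ and $1$, with a simple pole at $r$ and a zero of order two or three at $1$. So $\int R_0^{-1/2}$ converges at $r$ and diverges at $1$, while $\int R_0^{1/2}$ and $\int(y-1)^2R_0^{-1/2}$ converge. This proves the claim about tails. ∎

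For an arch with $m>0$, we can factor
$$\lambda y-(y-1)^2(y-b)=(m-y)q(y),\qquad q(y)=y\,\frac{W(m)-W(y)}{m-y}=y^2+(m-2-b)y+\frac bm.$$
Put $f=a^{-2}q(r+at)$ and $d\mu=\sqrt{t/(1-t)}\,dt$ on $(0,1)$. The substitution $y=r+at$ gives
$$L=2\sqrt\kappa\int_0^1f^{-1/2}d\mu,\qquad \int_{\rm arch}\rho'^2=\frac{2a^2}{\sqrt\kappa}\int_0^1\sqrt{\frac{1-t}t}\,f^{1/2}dt.\tag{2}$$
If $\lambda\ne\lambda_*$, then $f>0$ on $[0,1]$, so we may differentiate under the integral sign.

Set $z=1/a$. Expanding, and using $1/m=1/r-a/r^2+a^2/(r^2m)$, we obtain
$$f=t^2+t-\alpha tz+f_0,\qquad f_0=\beta z^2-\delta z+\frac b{r^2m},\tag{3}$$
where
$$\alpha=2+b-3r,\qquad \beta=rW'(r)\ge0,\qquad \delta=\frac b{r^2}-r=\alpha+W'(r).$$
For $r=1$ this becomes
$$f=t^2+\frac{m-b}{m-1}\Big(t+\frac1m\Big).\tag{4}$$

Write $\asymp$ for comparability with constants depending only on $(c,\kappa)$. By (3) and (4), $f\asymp|a|^{2\gamma-4}$ as $a\to0$, uniformly in $t$. Hence
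$$L\asymp|a|^{2-\gamma},\qquad\int_{\rm arch}\rho'^2\asymp|a|^\gamma\qquad(a\to0).\tag{5}$$

## 3. Proof of Theorem A

### 3.1. Scalar equations

Let $u$ be a wave, and set $P=u'-\kappa\rho'u$. Equation (1) says that
$$P'=-\kappa\rho'u'-icu'-(1-\rho)u\in L^1_{\rm loc}.$$
The real-linear map $\xi\mapsto\xi-2\kappa\langle u,\xi\rangle u$ sends $u'$ to $P$ and has determinant $1-2\kappa\rho$. So off $\Gamma=\Gamma(u)$, the pair $(u,P)$ solves a smooth first-order system, and $u$ is smooth there.

By density, (1) holds for compactly supported $\phi\in H^1$. Take $\phi=i\psi u$ with $\psi$ real. This shows that $\langle iu,u'\rangle-\frac c2(1-\rho)$ is constant. It belongs to $L^2$, so
$$\langle iu,u'\rangle=\tfrac c2(1-\rho),\qquad\text{and hence}\qquad\rho|u'|^2=\tfrac14\rho'^2+\tfrac b2(1-\rho)^2.\tag{6}$$
Zeros of $u$ lie off $\Gamma$, where (6) holds pointwise. Thus $u$ has no zero if $c>0$.

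Taking $\phi=\psi u$ gives
$$-\kappa\big((\rho-r)\rho'\big)'=|u'|^2-\kappa\rho'^2+(1-\rho)(b-\rho).\tag{7}$$
On $\{\rho>0\}$, by (6), this is equivalent to
$$\kappa\big((\rho-r)\rho'\big)'=\Big(\kappa-\frac1{4\rho}\Big)\rho'^2-\frac\rho2W'(\rho).\tag{8}$$
Conversely, (6) and (8) imply (1) on $\{\rho>0\}$. Indeed, every test function supported there has the form $(\psi_1+i\psi_2)u$, with real compactly supported $\psi_1,\psi_2\in H^1$.

On a component of $\mathbb R\setminus\Gamma$, pairing the equation with $u'$ shows that
$$\lambda=(1-\rho)^2+\kappa\rho'^2-2|u'|^2\tag{9}$$
is constant. Inserting (9) into (6) and (7) yields
$$\rho'^2=R_\lambda(\rho),\qquad\rho''=\tfrac12R_\lambda'(\rho).\tag{10}$$
By ODE uniqueness, a nonconstant solution of (10) never reaches a multiple zero of $R_\lambda$.

Finally, differentiating the identity $\kappa(y-r)R_\lambda(y)/y=\lambda-W(y)$ shows that (10) implies (8) wherever $0<\rho\ne r$.

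### 3.2. Every wave has the stated form

Assume $\Gamma\neq\emptyset$.

*Unbounded components.* The right side of (9) is integrable, so $\lambda=0$ on such a component.

If $r=1$, then (10) reads $\rho''=1+b-2\rho$. So $\rho$ is periodic and tends to $1$, which forces $\rho\equiv1=r$. This is impossible off $\Gamma$. Hence $\Gamma$ is unbounded above and below.

If $r\ne1$, then $\Gamma$ is compact because $\rho\to1$. On each unbounded component, $\rho$ avoids both $r$ and the multiple zero $1$. Its range is therefore the open interval between them. The inequality $R_0\ge0$ on this interval forces (H). Then $R_0>0$ there, so $\rho$ is a tail.

*Gaps.* Let $x_j$ maximize $|\rho-r|$ on the $j$-th gap, and put $m=\rho(x_j)$. Then $m$ is a zero of $R_{\lambda_j}$, necessarily simple. Every value strictly between $r$ and $m$ is attained, so $R_{\lambda_j}\ge0$ there. A zero in that interval would be multiple, so there is none. Thus $\lambda_j$ is admissible. By ODE uniqueness, $\rho$ is the arch centered at $x_j$, which proves (b).

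*The measure of $\Gamma$.* By (7), $(\rho-r)\rho'\in W^{1,1}_{\rm loc}$. The derivative of a Sobolev function vanishes almost everywhere on each of its level sets. Hence $\rho'$ and $((\rho-r)\rho')'$ vanish almost everywhere on $\Gamma$. If $|\Gamma|>0$, then (8) gives $W'(r)=0$, so $r=1$. This completes (a).

*Summability.* Suppose that $|a(\lambda_j)|\ge\varepsilon>0$ for infinitely many $j$. The corresponding centers $x_j$ are bounded, because either $\Gamma$ is compact or $\rho\to r$ at infinity. So they accumulate at some point. That point lies in $\Gamma$, since any two centers are separated by a point of $\Gamma$. This contradicts the continuity of $\rho$. Therefore (5) applies to all but finitely many gaps, and $\rho'\in L^2$ gives (c).

*The phase.* If $c>0$, (6) gives the stated formula. If $c=0$, (6) shows that the phase is locally constant on $\{\rho>0\}$. A zero of $u$ is the center of an arch with $\lambda\le0$. There $u$ is smooth and $2|u'|^2=1-\lambda>0$, so the zero is isolated and $u$ changes sign. The zero set is compact, hence finite.

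So the data determine $u$ up to a constant phase. They are themselves determined by $u$, through (9).

### 3.3. All data give a wave

**Lemma 2.** Let $\Gamma$ be closed and let $O$ be an open interval. Suppose that $F:O\to\mathbb R$ vanishes on $\Gamma\cap O$ and is $C^1$ on $O\setminus\Gamma$. Suppose that, within each component of $O\setminus\Gamma$, $F$ tends to $0$ at the endpoints lying in $O$. If $g=F'\mathbf 1_{O\setminus\Gamma}\in L^1_{\rm loc}(O)$, then $F\in W^{1,1}_{\rm loc}(O)$ and $F'=g$.

*Proof.* For $x<y$ in $O$, write $\int_x^yg$ as an absolutely convergent sum over the components of $(x,y)\setminus\Gamma$. Components with both endpoints in $\Gamma$ contribute zero. The others, at most two, contribute $F(y)-F(x)$ in total. ∎

Given data satisfying (a)–(c), define $\rho$ as in the theorem. By Lemma 1, (5) and (c), we have $\int_{\mathbb R\setminus\Gamma}\rho'^2<\infty$. Lemma 2, applied to $\rho-r$, shows that $\rho$ is continuous, $\rho'\in L^2$, and $\rho'=0$ almost everywhere on $\Gamma$.

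Also $\rho-1\in L^2$. If $r\ne1$, this follows from the compactness of $\Gamma$ and Lemma 1. If $r=1$, it follows from $\sum a(\lambda_j)^2\ell_j<\infty$, a consequence of (5) and (c).

Define $F=\kappa(\rho-r)\rho'$ off $\Gamma$, and $F=0$ on $\Gamma$. On a component of level $\lambda$,
$$F^2=\kappa(\rho-r)\big(\lambda\rho-(\rho-1)^2(\rho-b)\big),$$
so $F\to0$ at its finite endpoints. On $\{\rho>0\}\setminus\Gamma$, the derivative $F'$ equals the right side of (8). That right side is locally integrable on $\{\rho>0\}$. It vanishes almost everywhere on $\Gamma$, because either $|\Gamma|=0$, or $r=1$ and $W'(r)=0$. Lemma 2 therefore gives (8) on all of $\{\rho>0\}$.

If $c>0$, then $\rho$ is positive and tends to $1$, so $\inf\rho>0$. The stated $u$ belongs to $\mathcal X$ and satisfies (6) and (8). Hence it is a wave.

If $c=0$, the zeros of $\rho$ are centers of arches, and there $\rho''=1-\lambda>0$. They form a compact discrete set, so there are finitely many. The sign-changing square root $u$ is smooth near each of them, and so $u\in\mathcal X$. It satisfies (1) away from its zeros, and near them by continuity of the classical equation.

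In both cases the wave has the prescribed singular set and levels. ∎

## 4. Proof of Theorem B

By Lemma 1, $m$ increases continuously with $\lambda$ on each interval of the table, except that $m=0$ when $b=0$ and $\lambda\le0$.

### 4.1. Limits

If $f$ in (2) is replaced by $t^2$, $t^2+t$ or $t^2+t+1$, the resulting lengths are $2\omega$, $\omega$ and $\frac23\omega$ respectively.

- **As $\lambda\to-\infty$.** If $b>0$, then $m\to0$ and $f\to\infty$ uniformly, so $L\to0$. For $b=0$, use (11) below.
- **As $a\to0$.** By (5), $L\to0$ in I–IV. In V we have $f=t^2+t+1/m$, so $L\to\frac23\omega$.
- **As $\lambda\to0$ in I and II.** Fatou's lemma gives $\liminf L\ge2|\int_r^1R_0^{-1/2}|=\infty$.
- **As $m\to b$ in III and IV.** By (4), $f\ge t^2$ and $f\to t^2$, so $L\to2\omega$. For $b=0$, use monotone convergence in (11) as $\lambda\uparrow0$.
- **As $\lambda\to\infty$.** Here $f\to t^2+t$. Since $f_0>0$, eventually $f\ge t/2$. Dominated convergence gives $L\to\omega$.

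### 4.2. The monotone branches

**The case $b\le1\le r<m$.** Here $\alpha\le0$, $\delta\le0$ and $\beta\ge0$. Moreover $b>0$ or $\delta<0$. By (3), $f$ strictly decreases with $m$, so $L$ strictly increases.

**The case of $m$ between $r$ and $1$.** We have
$$f=\frac{r+at}{a^2}\int_0^1W'\big(r+a(t+\xi-t\xi)\big)\,d\xi.$$
Between $r$ and $1$, the function $W''=2(1-b/y^3)$ has the sign of $r-1$. So $W'$ is positive and decreases as $y$ moves from $r$ to $1$. Both factors of $f$ are therefore positive and decreasing in $|a|$. Hence $L$ strictly increases with $|a|$.

**The case $b\le1\le r$ and $\lambda<0$.** Write
$$\frac L{2\sqrt\kappa}=\int_m^r\sqrt{\frac{r/y-1}{W(y)-\lambda}}\,dy.\tag{11}$$
If $b=0$, then $m=0$ and this is strictly increasing in $\lambda$.

If $b>0$, split the integral at $p$. The part over $(p,r)$ is nondecreasing in $\lambda$. On $(m,p)$, where $W$ increases, substitute $W(p)-W(y)=\xi\,(W(p)-\lambda)$. This part becomes
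$$\int_0^1\frac{G(y)\,d\xi}{\sqrt{\xi(1-\xi)}},\qquad G(y)=\frac{\sqrt{(r/y-1)(W(p)-W(y))}}{W'(y)}.$$
For fixed $\xi$, the point $y$ strictly increases with $\lambda$. So it suffices to show that $G$ strictly increases on $(0,p)$.

Factor $y(W(p)-W(y))=(y-p)^2(p_1-y)$. If $b<1$, evaluating at $y=1$ gives $p_1\ge1$. If $b=1$, then $p_1=1$. Now
$$4G^2=\frac{r-y}{1-y}\cdot\frac{p_1-y}{1-y}\cdot\Big(\frac y{y+n}\Big)^2.$$
The first two factors are positive and nondecreasing, and the third is strictly increasing, as required.

### 4.3. Regimes II and IV, $0<m<r$: a unique maximum

In these regimes $\delta\ge\alpha>0$. Put $x=m/(r-m)\in(0,\infty)$. Then $-z=(1+x)/r$ and $1/m=(1+1/x)/r$, so (3) takes the form
$$f=A(t)+\Big(B+\frac{\alpha t}r\Big)x+Cx^2+\frac Dx,$$
with $A(t)\ge0$, $C\ge0$, $D>0$ and $B=\delta/r+2\beta/r^2\ge\alpha/r$.

Let a dot denote $x\partial_x$. At a critical point of $L$, the function
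$$\dot f=(B+\alpha t/r)x+2Cx^2-D/x$$
must vanish for some $t\in[0,1]$. Hence $D/x\ge Bx$, and $|\dot f|\le\alpha x/r\le Bx$ for all $t$. The first inequality gives $f\ge2Bx$ and $\ddot f\ge2Bx$. Therefore
$$\ddot L=2\sqrt\kappa\int\Big(\tfrac34\dot f^2-\tfrac12f\ddot f\Big)f^{-5/2}d\mu<0.$$
Every critical point is thus a nondegenerate maximum, so there is at most one. Since $L\to0$ at both ends, there is exactly one. By (3), $f>t^2+t+1$, which gives $\ell_-<\frac23\omega$.

### 4.4. Regimes II and IV, $m>b$: a unique minimum

We use the variable $z\in(0,1/(b-r))$. Primes on $L$ and $f_0$ denote $z$-derivatives. By (2) and (3),
$$L'=\sqrt\kappa\int(\alpha t-f_0')f^{-3/2}d\mu,\qquad
L''=\sqrt\kappa\int\Big(\tfrac32(\alpha t-f_0')^2-f_0''f\Big)f^{-5/2}d\mu.\tag{12}$$

**Claim.** If $L'=0$, then $f_0''<0$, and hence $L''>0$.

*Step 1: an inequality at critical points.* Let $\mathbb E$ denote the mean for the probability measure proportional to $f^{-3/2}d\mu$. At a critical point,
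$$\tau:=f_0'/\alpha=\mathbb E[t]\in(0,1).$$
Let $f_1=f|_{t=1}$, and note that $f_0=f|_{t=0}$. Since $f$ is quadratic in $t$,
$$\frac d{dt}\sqrt{\frac{t(1-t)}f}=\frac{f_0(1-t)^2-f_1t^2}{2\sqrt{t(1-t)}\,f^{3/2}}.$$
Integrating over $(0,1)$ gives $f_0\,\mathbb E[(1-t)^2/t]=f_1\tau$. The function $(1-t)^2/t$ is convex, so Jensen's inequality yields
$$f_0(1-\tau)^2\le f_1\tau^2.\tag{13}$$

*Step 2: rescaling.* Put
$$k=r/m,\qquad s=b^{1/3}/m,\qquad\sigma=(2+b)/m.$$
Then $0<k\le s<1$, and $\sigma\ge3s$ by the arithmetic–geometric mean inequality. From $f_0=r(W(m)-W(r))z^3$ and $f_1=mW'(m)z^2$ we get $zf_0'=3f_0-kf_1$. From (3) we get $f_0''=2\beta-2b(1-k)^3/r$. Consequently
$$\begin{aligned}
F_0&:=(1-k)^2f_0=k^2+k-\sigma k+s^3,\\
F_1&:=(1-k)^2f_1=2-\sigma+s^3,\\
N&:=(1-k)^2z\alpha\tau=3F_0-kF_1=3k^2+k-2\sigma k+(3-k)s^3,\\
M&:=(1-k)^2z\alpha(1-\tau)=\sigma(1+k)-4k-(3-k)s^3,\\
K&:=f_0''/(2m^2)=2k^2-\sigma k+s^3(3-3k+k^2).
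\end{aligned}$$
At a critical point, $0<N<3F_0$, and (13) says $F_0M^2\le F_1N^2$. Hence
$$M^2<3F_1N.\tag{14}$$

*Step 3: $K\ge0$ contradicts (14).* Let a tilde denote the value of each polynomial at $\sigma=3s$. Since $\sigma\ge3s$,
$$\tilde F_0\ge F_0,\quad\tilde F_1\ge F_1,\quad\tilde N\ge N,\quad\tilde K\ge K,\quad\tilde M\le M.$$
With $e=1-s$ and $h=s-k\in[0,s)$, expansion gives
$$\tilde F_0=se^2-he+h^2,\qquad\tilde F_1=e^2(2+s),$$
$$\tilde N=se^3-he(1+s+s^2)+3h^2,\qquad\tilde M=-se^3+he(4+s+s^2),$$
$$\tilde K=-s^2e^3-hse^2(1+2s)+h^2(2+s^3).$$

Suppose $K\ge0$. Then $\tilde K\ge0$, so $h>0$. Put $w=se^2/h$. Using $w^2/e\ge2w-e$, we find
$$0\le\tilde K/h^2=2+s^3-(1+2s)w-w^2/e\le3-s+s^3-(3+2s)w.$$
Since $(3+2s)(1-s+\frac23s^2)=3-s+\frac43s^3$, it follows that $w\le1-s+\frac23s^2$. Thus
$$g:=1+s+s^2-w\ge2s+s^2/3.$$
In particular $g\ge2h$, and so
$$\tilde N=3h^2-heg\le h^2(1+2s),\qquad\tilde M=he(3+g)\ge he\,(3+2s+s^2/3)>0.$$
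Because $s<1$,
$$M^2\ge h^2e^2(9+12s+6s^2)>h^2e^2(6+15s+6s^2)\ge3\tilde F_1\tilde N\ge3F_1N.$$
This contradicts (14) and proves the Claim.

By the Claim, $L$ has at most one critical point. As $z\to0$, we have $f_0'\to r>0$. The integral $\int tf^{-3/2}d\mu$ stays bounded because $f\ge t/2$, while $\int f^{-3/2}d\mu\to\infty$ by Fatou's lemma. So (12) gives $L'\to-\infty$.

Thus $L$ first decreases from $\omega$, and at the other end it tends to $2\omega$ or $\infty$. It therefore has exactly one critical point, a minimum with value $\ell_+<\omega$. Finally,
$$F_0\le\tilde F_0<(e+h)^2=(1-k)^2.$$
Hence $f_0<1$ and $f<t^2+t+1$, which gives $\ell_+>\frac23\omega$. ∎

## 5. Proof of Theorem C

By Theorem A, we must count the choices of levels satisfying (b) and (c), for a set satisfying (a). If there are finitely many gaps, (c) is automatic and the count is $\prod\nu(\ell_j)$. In every regime, the stated restrictions on individual lengths say exactly that $\nu(\ell_j)\ge1$, by Theorem B. It remains to examine (c) when there are infinitely many gaps.

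**I and II.** Every length occurs, and $\sum\ell_j<\infty$ because $\Gamma$ is compact. By Theorem B and (5), each sufficiently short gap admits two levels near $\lambda_*$, one on each side. Both satisfy $|a|\asymp\ell_j$. Every choice between them satisfies (c), which gives a continuum of waves. There are no more than that, since $\nu\le3$.

**III and IV.** Condition (c) forces $a(\lambda_j)\to0$. Then $\ell_j^3\asymp|a(\lambda_j)|^{3/2}$ by (5), so $\sum\ell_j^3<\infty$.

Conversely, suppose this sum converges. Each sufficiently short gap admits exactly two arches. One has $|a|\asymp\ell_j^2$. For the other, $\lambda\to-\infty$ and $a\to-1$ as $\ell_j\to0$. So (c) holds exactly when the first arch is chosen in all but finitely many gaps. The set of such choices is countably infinite.

**V.** Here $f=t^2+t+1/m$. So (2) defines a diffeomorphism $m\mapsto L$ from $(0,\infty)$ onto $(0,\omega)$, sending $1$ to $\frac23\omega=\sqrt2\pi/3$. Each level is determined by its gap, and (c) is equivalent to $\sum(\ell_j-\sqrt2\pi/3)^2<\infty$. ∎

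## 6. Proof of Theorem D

The instability is of Hadamard type. Near the soliton, the equation is a coupled pair of forward and backward heat equations. We solve it with data at both ends of the time interval, as in the Lyapunov–Perron method. Constants $C$ depend only on $(c,\kappa)$.

**The system.** Write $\Psi(x+ct,t)=u(x)(1+v(x,t))$, with $v=v_1+iv_2$. Then (QGP) becomes
$$iv_t=v_{xx}+(ic+2u'/u)v_x-(1+v)(1+\kappa\partial_{xx})\big[\rho(2v_1+|v|^2)\big].$$
Put $A=(2\kappa\rho-1)^{1/2}\ge(2\kappa-1)^{1/2}>0$. The principal linear part is $\partial_tv_1=\partial_{xx}v_2$, $\partial_tv_2=A^2\partial_{xx}v_1$. In the unknowns $w_\pm=Av_1\pm v_2$, the equation therefore reads
$$\partial_tw_\pm\mp\partial_x(A\,\partial_xw_\pm)=F_\pm(w).\tag{15}$$
Each $F_\pm$ is a finite sum of monomials in $w=(w_+,w_-)$ and its $x$-derivatives, with coefficients in $C_b^\infty(\mathbb R)$. The linear monomials contain at most one derivative. The others have degree two or three and contain at most two derivatives in total.

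We impose
$$w_+(0)=0,\qquad w_-(T)=g\in C_c^\infty(\mathbb R;\mathbb R),\qquad\|g\|_{H^1}=\varepsilon.$$

**Existence.** Let $T\le1$ and $Y=C([0,T];H^1)\cap L^2(0,T;H^2)$. Replace $F(w)$ in (15) by a given source $G$. The standard parabolic energy estimate, forward in time for $w_+$ and backward for $w_-$, gives a unique solution with
$$\|w\|_Y\le C\big(\|g\|_{H^1}+\|G\|_{L^2_{t,x}}\big).\tag{16}$$

The norm of $Y$ controls $w$ in $L^\infty_{t,x}$, $w_x$ in $L^\infty_tL^2_x\cap L^2_tL^\infty_x$, and $w_{xx}$ in $L^2_{t,x}$. So each nonlinear monomial is a multilinear map from $Y$ to $L^2_{t,x}$ of norm at most $C$. Each linear monomial has norm at most $C\sqrt T$.

Fix $\varepsilon$ and $T_0$ small. For $T\le T_0$, the contraction principle gives a solution of (15) with $\|w\|_Y\le C\varepsilon$.

This solution is smooth. Assume that $\partial_x^jw\in Y$ for $j\le k$. Apply $\partial_x^k$ and a spatial difference quotient $\Delta$ to (15). The terms in which $\Delta\partial_x^k$ falls entirely on one factor $w$ of a monomial are bounded by $C(\sqrt T+\varepsilon)\|\Delta\partial_x^kw\|_Y$, with $C$ independent of $k$. They are absorbed in (16). All other terms are bounded uniformly in the step, by the induction hypothesis. Hence $\partial_x^{k+1}w\in Y$, and by induction $w\in C([0,T];H^k)$ for every $k$.

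**Two estimates.** Let $Z^2=\sup_t\|w(t)\|_{L^2}^2+\|w_x\|_{L^2_{t,x}}^2$. Multiply (15) by $w_\pm$, and integrate by parts once in the terms containing $w_{xx}$. This gives
$$Z^2\le C\|g\|_{L^2}^2+C(\sqrt T+\varepsilon)Z^2,\qquad\text{so}\qquad Z\le C\|g\|_{L^2}.$$

Next let $\chi=1-t/T$. The pair $\chi w$ solves the linear problem with zero data at both ends and source $\chi F(w)-w/T$. By multilinearity,
$$\|\chi F(w)\|_{L^2_{t,x}}\le C(\sqrt T+\varepsilon)\|\chi w\|_Y.$$
Absorbing this term in (16), we obtain
$$\|w(0)\|_{H^1}\le\|\chi w\|_Y\le CT^{-1/2}\|g\|_{L^2}.$$

**Conclusion.** Choose $g_n$ with $\|g_n\|_{H^1}=\varepsilon$ and $\|g_n\|_{L^2}\to0$. The corresponding solutions satisfy $\|\Psi_n(0)-u\|_{H^1}\to0$.

The final perturbations $\zeta_n=u\,v_n(\cdot,T)$ satisfy $\|\zeta_n\|_{L^2}\to0$ and $\|\zeta_n\|_{H^1}\ge\varepsilon/C$. For all $y$ and $\theta$, integrating the cross term by parts gives
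$$\|u'+\zeta_n'-e^{i\theta}u'(\cdot-y)\|_{L^2}^2\ge\|\zeta_n'\|_{L^2}^2-4\|\zeta_n\|_{L^2}\|u''\|_{L^2}.$$
For large $n$, the right side is at least $\varepsilon_0^2$, where $\varepsilon_0=\varepsilon/(2C)$. ∎
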